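\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large\textbf{Non-uniqueness of bounded solutions to the Kolmogorov two-equation model of turbulence away from vacuum}}}
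\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We consider the Kolmogorov two-equation model of turbulence on $\T^d$, $d\geq2$, with no external force and arbitrary positive parameters.
We prove that its finite energy solutions are not unique, even when the turbulent kinetic energy $k$ is bounded away from zero.

For any constant positive initial values of $k$ and of the mean frequency, we construct a bounded initial velocity from which a continuum of global solutions emerges.
All of them are bounded, are smooth for positive times, satisfy the energy equalities and are limits of classical solutions.
The proof combines sharp asymptotics for the edges of a turbulent spot with a mechanism which carries a sign from infinitely small scales to finite ones.
}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76F60, 35A02, 35K59 (secondary).}

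\paragraph*{\small Keywords:}{\footnotesize Kolmogorov two-equation model of turbulence; non-uniqueness; shear flows; porous medium equation.}

\section{Introduction and main results}

Kolmogorov \cite{Kolm} proposed a closed system of equations for fully developed turbulence. It is known to have global finite energy solutions. In this paper we show that the initial datum does not determine them.

\subsection{The system of equations}

The unknowns are the mean velocity $u$, the pressure $\pi$, the mean frequency $\omega>0$ of the fluctuations and the turbulent kinetic energy $k\geq0$. They are defined on $\R_+\times\T^d$ and solve
\begin{equation}\label{eq:kolm}
\left\{\begin{array}{l}
\partial_tu+(u\cdot\nabla)u+\nabla\pi-\nu\dv\Big(\dfrac k\omega\,\D u\Big)=0\\[1.5ex]
\partial_t\omega+u\cdot\nabla\omega-\alpha_1\dv\Big(\dfrac k\omega\,\nabla\omega\Big)=-\alpha_2\,\omega^2\\[1.5ex]
\partial_tk+u\cdot\nabla k-\alpha_3\dv\Big(\dfrac k\omega\,\nabla k\Big)=-k\,\omega+\alpha_4\,\dfrac k\omega\,|\D u|^2\\[1.5ex]
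\dv u=0\,.
\end{array}\right.
\end{equation}
Here $\D u$ is the symmetric part of $\nabla u$, and $\nu,\alpha_1,\dots,\alpha_4$ are positive constants. The energy lost by the mean flow feeds $k$, as expressed by the two balance laws
\begin{equation}\label{eq:energy}
\begin{aligned}
\frac12\int|u(t)|^2+\nu\int_0^t\!\!\int\frac k\omega|\D u|^2&=\frac12\int|u_0|^2\,,\\
\int k(t)+\int_0^t\!\!\int k\,\omega&=\int k_0+\alpha_4\int_0^t\!\!\int\frac k\omega|\D u|^2\,.
\end{aligned}
\end{equation}

\subsection{Overview of the related literature}

Mielke and Naumann \cite{MN} constructed global weak solutions on $\T^3$ for $u_0\in L^2$ and $k_0\in L^1$ with $\inf k_0>0$. Bul\'i\v{c}ek and M\'alek \cite{BM} obtained suitable weak solutions in bounded domains, assuming $\log k_0\in L^1$ in place of the lower bound. Neither existence theorem comes with uniqueness.

Uniqueness is known for regular solutions. Kosewski and Kubica \cite{KK1,KK2} treated $H^2$ data with $\inf k_0>0$. Fanelli and Granero-Belinch\'on \cite{FGB} allowed the vacuum $\{k_0=0\}$ to be non-empty in a one-dimensional model, for which they also found blow-up. Cuvillier, Fanelli and Salguero \cite{CFS} then proved local well-posedness of \eqref{eq:kolm} for $u_0,\omega_0,\sqrt{k_0}\in H^s$, $s>1+d/2$. Their uniqueness proof is an $L^2$ stability estimate, whose Gr\"onwall factor is governed by
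\begin{equation}\label{eq:crit}
\int_0^T\big\|\big(\nabla u,\nabla\omega,\nabla\sqrt k\big)(t)\big\|_{L^\infty}^2\dd t\,.
\end{equation}

The closest earlier result is due to Mielke \cite{Mie}. For a reduced system describing shear flows, he gave an example of non-uniqueness of very weak solutions. It rests on the vacuum, where any shear profile is a steady state. To our knowledge, no example was known with $\inf k_0>0$, in which case \eqref{eq:kolm} is uniformly parabolic.

For the Navier--Stokes equations, the corresponding question has been approached through unstable self-similar solutions \cite{JS,ABC,HWY} and through cascades \cite{CP,HQSZ}. From Coiculescu and Palasek \cite{CP} we borrow the idea of a binary choice which comes from infinitely small scales and alternates from one scale to the next. The design of a flow as a chain of gates goes back to Tao \cite{Tao}. Our gate is of a different nature, since the transport terms vanish identically on our solutions.

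\subsection{Statement of the main results}

\begin{thm}\label{t:main}
Let $d\geq2$ and $\nu,\alpha_1,\dots,\alpha_4>0$. Let $\omega_0$ and $k_0$ be positive constants. There exists a divergence-free $u_0\in L^\infty(\T^d)$, smooth outside a closed null set, such that system \eqref{eq:kolm} has a continuum of distinct global solutions with initial datum $(u_0,\omega_0,k_0)$. Each of them has the following properties, for every $T>0$:
\begin{enumerate}[1)]
\item it is smooth on $]0,+\infty[\,\times\T^d$, and $u,\omega,\omega^{-1},k,k^{-1}$ are bounded on $[0,T]\times\T^d$;
\item $u,\omega,k$ belong to $C([0,T];L^p)\cap L^2([0,T];H^1)$ for all $p<+\infty$, and \eqref{eq:energy} holds for all $t\geq0$;
\item $\sup_{0<t\leq T}\sqrt t\,\|(\nabla u,\nabla\omega,\nabla k)(t)\|_{L^\infty}<+\infty$;
\item it is the limit, locally uniformly for $t>0$, of global smooth solutions of \eqref{eq:kolm} whose data are uniformly bounded and converge to $(u_0,\omega_0,k_0)$ in $L^2$.
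\end{enumerate}
Moreover, $\|u_0\|_{L^2}$ can be taken arbitrarily small, with $\|u_0\|_{L^\infty}^2\leq Ck_0$ and $C=C(\nu,\alpha_3,\alpha_4)$.
\end{thm}

For $d=3$ and $\alpha_4=\nu$, these are weak solutions in the sense of \cite{MN}, with zero defect measure. They also satisfy the local energy relations of \cite{BM} with equality. Thus neither energy conservation, nor smoothness for $t>0$, nor approximation by smooth data selects a solution. By item 3), the integral \eqref{eq:crit} diverges at most logarithmically. Hence the time integrability used in \cite{CFS} is sharp: $L^2$ cannot be replaced by weak $L^2$. On the other hand, $u_0$ is discontinuous, and the theorem does not decide whether smooth data with $k_0>0$ can blow up.

Our solutions are shear flows. We set $\nabla\pi=0$ and
\begin{equation}\label{eq:ansatz}
\omega=\frac{\omega_0}{1+\alpha_2\omega_0t}\,,\qquad u=\sqrt{\frac{\nu}{\alpha_4}}\;v(\tau,x_1)\,e_2\,,\qquad k=g(t)\,\widetilde k(\tau,x_1)\,,
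\end{equation}
where $g=\exp(-\int_0^t\omega)$ and $\tau=\frac\nu2\int_0^t g/\omega$. Writing again $(t,x,k)$ for $(\tau,x_1,\widetilde k)$, system \eqref{eq:kolm} becomes
\begin{equation}\label{eq:red}
v_t=(k\,v_x)_x\,,\qquad\qquad k_t=\alpha\,(k\,k_x)_x+b(t)\,k\,v_x^2\,,
\end{equation}
with $\alpha=2\alpha_3/\nu$ and $b=1/g$. Theorem \ref{t:main} is a consequence of the next statement. For $b\equiv1$, it concerns the system of \cite{Mie}.

\begin{thm}\label{t:red}
Let $\alpha>0$ and $k_0>0$ be constants. Let $b\geq1$ be smooth on $[0,S[\,$, with $0<S\leq+\infty$ and $b(0)=1$. There exists $v_0\in L^\infty(\T)$ such that \eqref{eq:red} has a continuum of distinct solutions on $[0,S[\,\times\T$ with datum $(v_0,k_0)$. They are smooth for $t>0$ and, for every $T<S$, they satisfy
\[
v,k\in C([0,T];L^2)\cap L^2([0,T];H^1)\,,\qquad k\geq k_0\,,\qquad |v|+k+\sqrt t\,|(v_x,k_x)|\leq C_T\ \mbox{ on }\ ]0,T]\times\T\,.
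\]
Each of them is a locally uniform limit of smooth solutions whose data are uniformly bounded and converge in $L^2$. The function $v_0$ is smooth outside a closed null set, satisfies $v_0^2\leq C(\alpha)k_0$, and can be supported in an arbitrarily short interval.
\end{thm}

Let us describe the mechanism. When $k_0$ is tiny compared with $v_0^2$, a concentrated packet of shear, which we call a \emph{charge}, stays at rest for a long time. If a turbulent region reaches it, its kinetic energy is converted into $k$ almost at once. The resulting spot spreads like a Barenblatt solution of the porous medium equation.

Our basic cell consists of two charges with a weak oscillation, the \emph{probe}, between them. The charge which fires first sweeps the probe, and this displaces the centre of energy by an amount whose sign records the direction of the sweep. The charges are fired by two spots, created by two much smaller cells on either side. If both spots are displaced to the right, the left one arrives first. So the sign passes from one scale to the next, and iteration produces a datum built on a Cantor set.

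The main difficulty is that $k_0$ is the same at all scales. Each spot must therefore be diluted by a large factor $L$ before it meets the next charge, while its displacement does not grow. Two facts make the displacement readable. First, the edges of a spot can be located up to $o(1)$ as $L\to+\infty$, although \eqref{eq:red} has no comparison principle (Proposition \ref{p:spot}). Second, these edges move at speed $L^{-2}$, so that a fixed displacement turns into a long delay.

\subsection*{Organisation of the paper}

Section \ref{s:tools} collects facts on the porous medium equation and solves \eqref{eq:red} for smooth data. Section \ref{s:apriori} contains estimates which are independent of the lower bound on $k$. In Section \ref{s:spot} we study an isolated spot, and in Section \ref{s:gate} we show that a cell transmits a sign. The theorems are proved in Section \ref{s:proof}. Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $\alpha$.

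\section{Tools from the theory of the porous medium equation}\label{s:tools}

We use non-negative solutions of
\begin{equation}\label{eq:pme}
U_t=\alpha\,(U\,U_x)_x\qquad\mbox{ on }\R\,,
\end{equation}
whose datum is either a bounded continuous function or a finite measure with compact support. For a finite measure $U$, we set $F_U(x):=U(\,]x,+\infty[\,)$. The following facts are classical, see \cite{V83,Vbook}.
\begin{itemize}
\item[(P1)] The order of solutions is preserved. So are the compactness of the support, the mass and the first moment. A smooth, bounded, positive supersolution which lies above a solution initially does so at all times.
\item[(P2)] The function $F_U$ solves $F_t=\alpha|F_x|F_{xx}$, and this equation obeys the comparison principle on $\R$ and on half-lines. In particular, an inequality $F_{U_1}\leq F_{U_2}+\mathrm{const}$ is preserved.
\item[(P3)] One has $U_{xx}\geq-(3\alpha t)^{-1}$, hence $U_x^2\leq Ct^{-1}\|U(t)\|_{L^\infty}$. If the mass is $M$, then $U\leq CM^{2/3}t^{-1/3}$. If data with uniformly bounded supports converge weakly, the solutions converge locally uniformly for $t>0$.
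\item[(P4)] If the datum is supported in $]-\infty,p]$, then $U(t,\cdot)$ is non-increasing on $[p,+\infty[\,$.
\end{itemize}
The solution with datum $M\delta_0$ is the Barenblatt profile
\[
B_M(t,x)=\frac{\big(\zeta_M(t)^2-x^2\big)_+}{6\alpha t}\,,\qquad\qquad \zeta_M(t)=\Big(\frac{9\alpha Mt}{2}\Big)^{1/3}.
\]
Notice that $F_{B_M}$ is a non-increasing function of $x/\zeta_M(t)$. Up to rescaling the argument of $b$, system \eqref{eq:red} is invariant under translations, under reflection, and under
\begin{equation}\label{eq:scal}
(v,k)\mapsto(v,k)(r^2t,rx)\,,\qquad\qquad (v,k)\mapsto\big(\sqrt r\,v,\,r\,k\big)(rt,x)\,.
\end{equation}

\begin{lemma}\label{l:smooth}
Let $b$ be smooth on $[0,T]$, with $1\leq b\leq\overline b$. Let $(v_0,k_0)$ be smooth and periodic, with $k_0\geq k_*>0$ and $v_0^2+k_0\leq A$. Then \eqref{eq:red} has a smooth solution on $[0,T]$, and
\[
v^2\leq A\,,\qquad k_*\leq k\leq C(\alpha,\overline b)\,A\,,\qquad |\partial_x^m(v,k)|\leq C_m\,t^{-m/2}\,,
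\]
where $C_m$ depends only on $m,\alpha,b,T,k_*$ and $A$.
\end{lemma}

\begin{proof}
Local existence and the bounds $v^2\leq A$, $k\geq k_*$ are standard \cite{LSU}. Set $Q_r=\,]-r^2,0]\times\,]-r,r[\,$. Suppose that $v$ is bounded on $Q_1$ and that $k$ lies between two positive constants there. By the De Giorgi--Nash theorem, $v$ is H\"older continuous inside $Q_1$, with some exponent $\beta$. By the Caccioppoli inequality, the integral of $kv_x^2$ over an interior cylinder of radius $r$ is $O(r^{1+2\beta})$. Regard the second equation as a linear one. The Gaussian and H\"older bounds for its fundamental solution \cite{Ar} then give a H\"older estimate for $k$ on $Q_{1/2}$, which depends only on $\alpha$, $\overline b$ and the assumed bounds. Schauder estimates control all higher derivatives. By parabolic scaling, it only remains to prove the upper bound on $k$.

Suppose that $k$ reaches the value $A/\eta^2$ for the first time at some point, with $\eta$ small. By translation and \eqref{eq:scal}, we may assume that $k(0,0)=1$, that $k\leq1$ and $|v|\leq\eta$ for $t\leq0$, and that $k\leq\eta^2$ at the initial time $-\tau_1$. We may also assume that $Q_1$ is the largest cylinder $Q_r$ on which $k\geq1/2$.

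Let $\tau=\min\{\tau_0,\tau_1\}$, with $\tau_0$ large, and let $U\leq k$ solve \eqref{eq:pme} with $U(-\tau)=k(-\tau)$. By the local energy inequality, the integral of $kv_x^2$ over $[-\tau,0]\times[x,x+1]$ is at most $C(\tau_0)\eta^2$, for every $x$. Testing the equation of $k-U$ against $(1+x^2)^{-1}$, we get $\int_{-1}^1(k-U)(0)\leq C(\tau_0,\overline b)\eta^2$. By the H\"older estimate, $k(0,\cdot)\geq0.95$ on an interval of fixed length. Hence $U(0,\cdot)\geq0.9$ somewhere in $[-1,1]$, if $\eta$ is small. This forces $\tau=\tau_0$, since otherwise $U\leq\eta^2$. Then (P3) gives $|U_x|\leq C\tau_0^{-1/2}$ for $-4\leq t\leq0$. By the equation, $U$ also varies little in time on $Q_2$. For $\tau_0$ large, we obtain $k\geq U\geq0.8$ on $Q_2$, which contradicts the maximality of $Q_1$.
\end{proof}

\section{\textsl{A priori} estimates}\label{s:apriori}

In Sections \ref{s:apriori} to \ref{s:gate}, solutions of \eqref{eq:red} are smooth and periodic on $\R$, with any period. They have $k>0$ and $1\leq b\leq3/2$. We set
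\[
E:=k+\tfrac12v^2\,,\qquad G:=k+v^2\,,\qquad\mbox{so that}\qquad E_t=(\alpha kk_x+kvv_x)_x+(b-1)kv_x^2\,.
\]

\subsection{Local bounds}

Let $\chi=\chi(x)$ be a cut-off function. Integrating by parts and using the Young inequality, we find
\begin{align}
\frac{\dd}{\dd t}\int G\chi^2+\frac14\int kv_x^2\chi^2&\leq C\int kG\big(\chi'^2+|\chi\chi''|\big)\,,\label{est:loc}\\
\frac\alpha4\int k^{-1/2}k_x^2\chi^2&\leq\frac{\dd}{\dd t}\int2k^{1/2}\chi^2+C\int k^{3/2}\chi'^2\,.\label{est:ent}
\end{align}

\begin{lemma}\label{l:sup}
Let $J$ be an interval of length $h$, and $J'$ its middle half. If $\int_Jk\leq m$ for $t\in[0,\tau]$, then
\[
\int_0^\tau\|k\|_{L^\infty(J')}\dd t\leq Ch^2\big(\Theta^{1/3}+\Theta\big)\,,\qquad\qquad\Theta:=m\tau/h^3\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:scal}, we may take $h=\tau=1$. Let $0\leq\eta\leq1$ be supported in $J$ and equal to $1$ on $J'$, and set $Y(t)=\sup_xk^{3/2}\eta^4$. Then
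\[
Y\leq C\int k^{-1/2}k_x^2\eta^4+C\int k^{3/2}\eta^2\,,\qquad\qquad\int k^{3/2}\eta^2\leq m\,Y^{1/3}\,.
\]
Inequality \eqref{est:ent} with $\chi=\eta^2$ gives $\int Y\leq Cm^{1/2}+Cm\int Y^{1/3}$. Hence $\int Y\leq C(m^{1/2}+m^{3/2})$, and the H\"older inequality concludes.
\end{proof}

\subsection{Limit flows and finite speed of propagation}

A \emph{limit flow} on a compact time interval is a sequence $(v_j,k_j)$ of solutions, with $b_j\to1$ uniformly, such that $\sup_{j,t}\int_JE_j<+\infty$ for every bounded $J$. We extract subsequences without mention and often drop the index $j$. The symbol $o(1)$ refers to $j\to+\infty$.

By \eqref{est:loc} and Lemma \ref{l:sup}, the dissipation $k_j(\partial_xv_j)^2$ is locally bounded in $L^1_{t,x}$. Moreover, the integrals of $k_j^2$ and $|k_jv_j\partial_xv_j|$ over short time intervals are uniformly small, locally in $x$. Hence $E_j(t)$ converges weakly, uniformly in $t$, to a weakly continuous family of measures $\sE(t)$. Since the source of $k_j$ is non-negative, Helly's theorem also gives $k_j(t)\rightharpoonup\sk(t)\leq\sE(t)$ for every $t$.

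Let $U$ solve \eqref{eq:pme}, starting at time $t'$ from $\chi\,\sk(t')$, where $0\leq\chi\leq1$ is a continuous cut-off. By (P1) and (P3), we have
\begin{equation}\label{est:below}
k_j\geq U-o(1)\qquad\mbox{ locally uniformly for }t>t'\,.
\end{equation}

An open interval is \emph{empty} at time $t$ if $\sE(t)$ vanishes on it. The flow is \emph{isolated in} a bounded interval $I$ if both endpoints of $I$ have neighbourhoods which are empty at all the times considered. In this case we restrict $\sE$ and $\sk$ to $I$. By Lemma \ref{l:sup} and \eqref{est:loc}, all the terms produced by a cut-off varying in those neighbourhoods are $o(1)$. Therefore the energy $M=\sE(t)(I)$ and the momentum $\lim\int_Iv_j$ are conserved, while the kinetic energy $\K(t):=(\sE-\sk)(t)(I)$ is non-increasing. Similarly, \eqref{est:ent} yields
\begin{equation}\label{est:iso}
\limsup_j\int\Big(\|k^{-1/4}k_x\|_{L^2(I)}^2+\|k\|_{L^\infty(I)}^{3/2}\Big)\dd t\leq C(|I|,M)\,.
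\end{equation}

\begin{lemma}\label{l:speed}
There are $c_0,C_*>0$ such that the following holds for limit flows on $[0,\tau]$.
\begin{enumerate}[(a)]
\item Let $J$ have length $h$ and be empty at time $0$. If $\sE(t)(J)\leq c_0h^3/\tau$ for all $t$, then the middle third of $J$ is empty at all times.
\item If the flow is isolated in $I$ and $I$ is empty at time $0$, then $I$ is empty at all times.
\item Let the flow be isolated, with $\supp\sE(0)\subset\,]-\infty,p]$ and $F_{\sE(t)}(p)\leq m$ for all $t$. Then $\supp\sE(t)\subset\,]-\infty,p+C_*(m\tau)^{1/3}]$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take nested compact intervals $J_i\subset J$ containing the middle third, where $J_{i+1}$ is obtained by removing a length $h_i=2^{-i}h/8$ from each end of $J_i$. Set $m_i=\limsup_j\sup_t\int_{J_i}G_j$ and $\Theta_i=m_i\tau/h_i^3$. By \eqref{est:loc} and Lemma \ref{l:sup},
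\[
m_{i+1}\leq C\big(\Theta_i^{1/3}+\Theta_i\big)m_i\,,\qquad\mbox{ hence }\qquad\Theta_{i+1}\leq8C\big(\Theta_i^{1/3}+\Theta_i\big)\Theta_i\,.
\]
If $c_0$ is small, then $\Theta_i\to0$. Item (b) is the conservation of energy. For (c), take $h=(m\tau/c_0)^{1/3}$. If $p+h$ lies beyond the isolating interval, there is nothing to prove. Otherwise apply (a) to $]p,p+h[\,$, and then (b).
\end{proof}

The next lemma says that shear is not dissipated as long as turbulence does not reach it.

\begin{lemma}\label{l:inert}
Given $\tau,h,\Lambda,\eta>0$, there is $\delta>0$ with the following property. Let $J$ be an interval of length at most $\Lambda$, and $J_\pm$ the two adjacent intervals of length $h$. Consider a solution on a time interval of length at most $\tau$, whose datum satisfies $k_0\leq\delta$ and $|v_0'|\leq\Lambda$ on $J_-\cup J\cup J_+$, and $v_0=0$ on $J_\pm$. If $\int_{J_\pm}E\leq c_0h^3/\tau$ at all times, then $\int_J(k+|v-v_0|^2)\leq\eta$ at all times.
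\end{lemma}

\begin{proof}
Consider a sequence of such solutions with $\delta\to0$. The iteration in the previous proof uses only the bound on $J_\pm$. It shows that the energy in the middle thirds of $J_\pm$ tends to $0$, uniformly in time. Let $\chi=1$ on $J$, with $\chi'$ supported well inside these middle thirds. The computation leading to \eqref{est:loc} gives
\[
\frac{\dd}{\dd t}\int\big(k+|v-v_0|^2\big)\chi^2\leq C\Lambda^2\int k\chi^2+C\int kG\big(\chi'^2+|\chi\chi''|\big)\,.
\]
The last term tends to $0$ in $L^1_t$ by Lemma \ref{l:sup}, and the Gr\"onwall lemma concludes.
\end{proof}

\subsection{The linear equation}

Let a limit flow be isolated in $I$. By a \emph{linear solution} we mean a sequence of solutions to $z_t=(k_jz_x)_x$ in $I$, with Neumann boundary conditions. Its $L^p$ norms are non-increasing, $\iint kz_x^2\leq\frac12\|z(0)\|_{L^2}^2$, and
\begin{equation}\label{est:lin}
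\int\chi^2z^2(t)+\int_0^t\!\!\int\chi^2kz_x^2\leq\int\chi^2z^2(0)+4\int_0^t\!\!\int kz^2\chi'^2\,.
\end{equation}
Let $z$ have the same datum as $v$. Apply this local inequality to $v-z$ away from the endpoints of $I$, and to $v$ and $z$ near them. We find that $v-z$ tends to $0$ in $L^\infty_t(L^2(I))$, and $\sqrt k\,(v-z)_x$ in $L^2_{t,x}$. For the same reason, shrinking the isolating interval changes a linear solution only by $o(1)$, if its datum is $o(1)$ near the new endpoints and beyond them.

If $z$ has zero mean, its primitive $Z$ vanishing on $\partial I$ solves $Z_t=kZ_{xx}$. Let $\wB$ be a Barenblatt profile supported in $I$, with $\wB\leq k$. Then
\begin{align}
&\frac12\frac{\dd}{\dd t}\int Z^2+\int\wB z^2=\frac12\big\langle\wB_{xx},Z^2\big\rangle+\int(k-\wB)\,Z\,z_x\,,\label{eq:Z}\\
&\iint(k-\wB)\,|z_x|\leq\Big(\iint(k-\wB)\Big)^{1/2}\|z(0)\|_{L^2}\,.\label{est:defect}
\end{align}
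The second line follows from $(k-\wB)^2/k\leq k-\wB$.

\begin{lemma}\label{l:fire}
Let $y$ be a linear solution such that $y_j(0)$ is bounded in $L^2$ and tends to $0$ in $L^1$. Then $\iint ky^2\to0$. Suppose moreover that $\supp y_j(0)$ shrinks to a point $p$, and that $k_j$ has a positive lower bound, independent of $j$, on $[t',t'']\times[p-r,p+r]$, with $t'<t''$ and $r>0$. Then $\|y_j(t'')\|_{L^2}\to0$.
\end{lemma}

\begin{proof}
We have $\int ky^2\leq\|y\|_{L^1}\|ky\|_{L^\infty}$, and
\[
\|ky\|_{L^\infty}\leq|I|^{-1}\|k\|_{L^\infty}\|y\|_{L^1}+\|k\|_{L^\infty}^{1/4}\|k^{-1/4}k_x\|_{L^2}\|y\|_{L^2}+\|k\|_{L^1}^{1/2}\|\sqrt k\,y_x\|_{L^2}\,.
\]
By \eqref{est:iso}, the right-hand side is bounded in $L^1_t$. This proves the first claim. Then \eqref{est:lin} shows that $y\to0$ in $L^\infty_t(L^2)$ outside $[p-r,p+r]$. Inside this interval, $y\to0$ in $L^2([t',t''];L^2)$ by the lower bound on $k$. The monotonicity of the $L^2$ norm concludes.
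\end{proof}

\section{The edges of an isolated turbulent spot}\label{s:spot}

V\'azquez \cite{V83} proved that the interfaces of a solution to \eqref{eq:pme} approach those of the Barenblatt profile with the same mass and centre of mass. We need the same accuracy for \eqref{eq:red}. See \cite{Mie} for related conjectures.

\begin{prop}\label{p:spot}
There are $\delta_0,\gamma\in\,]0,1[$ and $C>0$ with the following property. Consider an isolated limit flow on $[0,T]$, with zero momentum and energy $M\in[2,3]$. Assume that $\supp\sE(0)\subset[-R,R]$ and $\K(0)\leq\delta_0$. Set
\[
X(t):=\frac1M\int x\dd\sE(t)\,,\qquad q(t):=\frac{R}{R+t^{1/3}}\,,\qquad\veps(t):=C\,R\,q(t)^\gamma\,.
\]
Then, for $0\leq s\leq t\leq T$, one has:
\begin{enumerate}[(a)]
\item $\K(t)\leq C\,\K(0)\,q(t)^{2+2\gamma}$;
\item $|X(t)-X(s)|\leq C\,R\,\K(0)\,q(s)^\gamma$;
\item $F_{B_M(t)}\big(x-X(t)+\veps(t)\big)\leq F_{\sE(t)}(x)\leq F_{B_M(t)}\big(x-X(t)-\veps(t)\big)$ for all $x$.
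\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:scal}, we reduce to $M=1$, and we write $B$, $\zeta$ for $B_1$, $\zeta_1$. A probability measure $U$ is \emph{trapped} between $s^-$ and $s^+$ at time $t$ if
\[
F_{B(t)}(\cdot-s^-)\leq F_U\leq F_{B(t)}(\cdot-s^+)\,.
\]
We call $s^+-s^-$ the width. The centre of mass of $U$ then lies in $[s^-,s^+]$. By (P2), solutions of \eqref{eq:pme} remain trapped.

Given $t'$, let $U$ and $\underline U$ solve \eqref{eq:pme}, starting from $\sE(t')$ and $\sk(t')$ respectively. Then $\underline U\leq U$. Also $\underline U\leq\sE$, by \eqref{est:below} and (P4). Since $\underline U$ has mass $1-\K(t')$, we get
\begin{equation}\label{est:TV}
|\sE(t)-U(t)|(\R)\leq2\K(t')\,,\qquad\quad|F_{\sE(t)}-F_{U(t)}|\leq\K(t')\qquad\mbox{ for }t\geq t'\,.
\end{equation}
Below, $\delta>0$ is a small constant.

\medbreak
\emph{Step 1: from an error in mass to an error in position.} Let $t'\in\{0,1\}$. Assume that $\sE(t')$ is trapped between $s^-$ and $s^+$, with width $h\leq\delta$, and let $\K\in\,]0,\delta]$ be an upper bound for $\K(t')$. By \eqref{est:TV} and Lemma \ref{l:speed}(c),
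\begin{equation}\label{est:rough}
\supp\sE(t)\subset\big[s^--\zeta(t)-C\K^{1/3},\,s^++\zeta(t)+C\K^{1/3}\big]\qquad\mbox{ for }t'\leq t\leq64\,.
\end{equation}
Suppose that, for $t\in[32,64]$, $U$ is trapped between two points $s_1^-,s_1^+\in[s^-,s^+]$. We claim that $\sE(64)$ is trapped between $s_1^--C\sqrt\K$ and $s_1^++C\sqrt\K$.

Let $d(t)\geq0$ be the distance by which $\supp\sE(t)$ extends beyond $s_1^++\zeta(t)$. The energy beyond that point is at most $\K$, and the point moves with speed at least $c$. So Lemma \ref{l:speed}(c) gives
\[
d(t+\tau)\leq\big(d(t)-c\tau\big)_++C(\K\tau)^{1/3}\,.
\]
Divide $[32,64]$ into steps of length $\tau$, comparable to a large multiple of $\sqrt\K$, so that the last term is at most $c\tau/2$. By \eqref{est:rough}, $d(32)$ is small. Hence $d(64)\leq c\tau/2\leq C\sqrt\K$.

At time $64$, we thus have $F_\sE\leq\min\{1,F_B(\cdot-s_1^+)+\K\}$, and $F_\sE=0$ beyond $s_1^++\zeta+C\sqrt\K$. Now, every interval of length $r/2$ in $\supp B$ has $B$-mass at least $cr^2$. Therefore $F_\sE\leq F_B(\cdot-s_1^+-r)$, if $r$ is a large multiple of $\sqrt\K$. The lower bound is symmetric.

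\medbreak
\emph{Step 2: contraction of the width.} Let $t'=1$. We show that $s_1^\pm$ can be chosen with width at most $(1-c)h$. By reflection and translation, we may assume that $s^+=0$ and that the centre of mass of $U$ is at most $-h/2$. The function $W=F_B-F_U$ satisfies
\[
W_t=\frac\alpha2\big((B+U)W_x\big)_x\,,\qquad0\leq W\leq\int_x^{x+h}B\,,\qquad\int W\dd x\geq\frac h2\,.
\]
So $W(2,x_0)\geq ch$ at some point $x_0$, and necessarily $|x_0|\leq\zeta(2)-c$. For $t\geq3/2$, the equation is uniformly parabolic on compact subsets of $\{B>0\}$, by (P3). Set $x_1=\zeta(3)/2$. Moser's Harnack inequality \cite{Mo} gives $W\geq ch$ on $[3,64]\times[-x_1,x_1]$. Hence, for a small constant $\epsilon>0$,
\begin{equation}\label{est:gain}
F_{U(t)}(x)\leq F_{B(t)}(x+\epsilon h)\qquad\mbox{ on }[3,64]\times[-x_1,x_1]\,.
\end{equation}

Define $\tau_\pm\in[-1,1]$ by $\zeta(3+\tau_\pm)=\zeta(3)\pm2\epsilon h$. On the half-line $\pm x\geq x_1$, we compare $F_U$ with $\Phi_\pm:=F_{B(t+\tau_\pm)}(x+\epsilon h)$. At $t=3$, we have $(x+\epsilon h)/\zeta(3+\tau_\pm)\leq x/\zeta(3)$ there, so that $\Phi_\pm\geq F_B\geq F_U$. At $x=\pm x_1$, we have $\Phi_\pm\geq F_{B(t)}(x+\epsilon h)\geq F_U$, by \eqref{est:gain}. Thus $F_U\leq\Phi_\pm$ by (P2). For $t\geq32$, we have $|\zeta(t+\tau_\pm)-\zeta(t)|\leq\epsilon h/2$, because $\zeta'$ decays like $t^{-2/3}$. We conclude that $F_U\leq F_B(\cdot+\epsilon h/2)$ on $[32,64]\times\R$, as required.

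Now set $t_n=64^nt_0$ and $L_n=t_n^{1/3}$, where $t_0\in[C_0R^3,64C_0R^3]$ and $C_0$ is large. Let $\K_n=\K(t_n)$, and let $h_n$ be the least width with which $\sE(t_n)$ is trapped. We apply the two steps after the rescaling $(v,k)\mapsto(\sqrt L\,v,Lk)(L^3t,Lx)$, which preserves $M$ and $\K$. This gives
\begin{equation}\label{est:h}
h_0\leq2R+CL_0\sqrt{\K(0)}\,,\qquad\qquad h_{n+1}\leq(1-c)h_n+CL_n\sqrt{\K_n}\,.
\end{equation}
Since $L_{n+1}=4L_n$, the condition $h_n\leq\delta L_n$ holds for all $n$, by induction, if $C_0$ is large and $\delta_0$ is small.

\medbreak
\emph{Step 3: decay of the kinetic energy.} Let $n\geq1$. We rescale so that $t_n=1$, and translate so that the trapping points lie within $C\delta$ of the origin. Let $\delta'>0$ be small. If $\delta$ is small enough, then
\[
\supp\sE(t)\subset\{|x|\leq\zeta(t)+\delta'\}\,,\qquad\quad k_j\geq\wB:=B_{1-\delta'}\qquad\mbox{ for }1\leq t\leq64\,,
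\]
for large $j$. The first property is \eqref{est:rough}. For the second, take $\underline U$ starting from $\sk(t_{n-1})$. Its primitive is uniformly close to $F_B$, and it is uniformly Lipschitz by (P3). So it is uniformly close to $B$, and \eqref{est:below} applies.

We may take $|I|\leq C$. Notice that $\int_I(k-\wB)\leq\delta'+o(1)$. The function $f=k^{3/4}-\wB^{3/4}$ is bounded in $L^2_t(H^1)$ by \eqref{est:iso}, and $f^{4/3}\leq k-\wB\leq C(f+f^{4/3})$. The inequality $\|f\|_{L^\infty}\leq C\|f\|_{L^{4/3}}^{2/5}\|f\|_{H^1}^{3/5}$ therefore gives
\begin{equation}\label{est:close}
\limsup_j\int_1^{64}\|k-\wB\|_{L^\infty(I)}\dd t\leq C\delta'^{\,3/10}\,.
\end{equation}

Let $z$ be the linear solution whose datum at $t=1$ is $v(1)$ minus its mean. As the momentum vanishes, $z=v+o(1)$. Set $P(t)=\lim\int Z^2$ and $D=\lim\iint\wB z^2$. We have $Z^2\leq C\K(1)+o(1)$ everywhere. The positive part of $\wB_{xx}$ consists of two Dirac masses at the edges of $\supp\wB$. There we have $Z^2\leq C\delta'\K(1)+o(1)$, since $Z=o(1)$ outside $\{|x|\leq\zeta+\delta'\}$. Hence \eqref{eq:Z} and \eqref{est:defect} yield
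\[
P(64)+2D\leq P(1)+C\sqrt{\delta'}\,\K(1)\,.
\]
Next, use \eqref{est:lin} with $\chi=0$ for $|x|\leq\frac32\zeta(1)$ and $\chi=1$ for $|x|\geq2\zeta(1)$. By \eqref{est:close}, the kinetic energy in $\{|x|\geq2\zeta(1)\}$ is at most $CD+C\delta'^{\,3/10}\K(1)$ at all times. On the complementary interval, $\wB\geq c$ for $t\geq32$. As $\K$ is non-increasing, we infer
\[
\K(64)\leq CD+C\delta'^{\,3/10}\K(1)\,.
\]
We combine the last two inequalities and return to the original variables. With $P_n=P(t_n)$ and a suitable constant $c'>0$, we obtain
\[
P_{n+1}+c'L_{n+1}^2\K_{n+1}\leq P_n+C\delta'^{\,3/10}L_n^2\K_n\,,\qquad\qquad P_n\leq CL_n^2\K_n\,.
\]
If $\delta'$ is small, then $P_n+c'L_n^2\K_n$ decays geometrically. This proves (a).

\medbreak
\emph{Step 4: conclusion.} By (a) and \eqref{est:h}, $h_n\leq CR(R/L_n)^\gamma$, after decreasing $\gamma$ if necessary. Every $t\geq C_0R^3$ is of the form $t_n$ for some admissible $t_0$, whence (c). For smaller $t$, (c) follows from Lemma \ref{l:speed}(c). Finally, $U$ conserves its first moment. So \eqref{est:TV} shows that $X$ varies by at most $CR\K(0)$ on $[0,t_0]$, and by at most $CL_n\K_n$ on $[t_n,t_{n+1}]$. Summation gives (b).
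\end{proof}

\section{Transmission of a sign from one scale to the next}\label{s:gate}

\subsection{The probe}

Fix an even function $\psi\not\equiv0$ in $C_c^\infty(\,]-1/4,1/4[\,)$, with $0\leq\psi\leq1$. For small $\lambda>0$, set
\[
\phi(x):=\frac{\dd}{\dd x}\big(\lambda\,\psi(x)\sin(x/\lambda)\big)\,.
\]
This function is even, has zero mean, and satisfies $\|\phi\|_{L^2}\geq c$ and $|\phi^{(m)}|\leq C\lambda^{-m}$ for $m\leq2$. Define the times $t_e<t_f$ by $\zeta_1(t_e)=3/2$ and $\zeta_1(t_f)=3$.

\begin{lemma}\label{l:probe}
Let $\lambda$ be small, and let a limit flow be isolated on $[0,t_e]$. Assume that $k_j\geq B_1(t,x+1)-o(1)$ locally uniformly for $t>0$, and that $\sk(t)$ has mass at most $1+C\lambda^4$. Then the linear solution with datum $\phi$ satisfies, for large $j$,
\[
\|z(t_e)\|_{L^2}^2\leq C\lambda^2\,,\qquad\qquad\int_0^{t_e}\!\!\int k\,z\,z_x\geq c\,\lambda\,.
\]
\end{lemma}

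\begin{proof}
Set $\wB=B_{1-\lambda^4}(t,x+1)$ for $t\geq\lambda^4$, and $\wB=0$ for $t<\lambda^4$. For large $j$, we have $k\geq\wB$ and $\iint(k-\wB)\leq C\lambda^4$. By \eqref{est:defect},
\begin{equation}\label{est:p1}
\iint(k-\wB)|z_x|\leq C\lambda^2\,.
\end{equation}
The maximum principle gives $|z|\leq C$ and $|Z|\leq\lambda$. Both $\|\wB_x\|_{L^\infty}$ and the total variation of $\wB_{xx}$ are $O(t^{-2/3})$, which is integrable. So \eqref{eq:Z} yields $\iint\wB z^2\leq C\lambda^2$, and hence $\iint kz^2\leq C\lambda^2$. By \eqref{est:lin},
\begin{equation}\label{est:p2}
\sup_{t\leq t_e}\int_{|x|\geq1/3}z^2\leq C\lambda^2\,.
\end{equation}
Since $\wB\geq c$ on $[-1/3,1/3]$ for $t$ close to $t_e$, the first claim follows.

Let $p(t)=\zeta_{1-\lambda^4}(t)-1$ be the right edge of $\wB$. The layer $\mathcal L=\{|x|\leq1/4,\ 0\leq p(t)-x\leq\lambda\}$ has area at most $C\lambda$. Take a smooth function $\eta$ equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,+\infty[\,$, and set $\Psi=\phi(x)\,\eta\big((p(t)-x)/\lambda\big)$. Then $\Psi(0)=\phi$ and $\Psi(t_e)=0$. The function $\Psi_t+(\wB\Psi_x)_x$ is supported in $\mathcal L$. It is bounded by $C/\lambda$, because $\wB\leq C\lambda$ there. Testing the equation of $z$ against $\Psi$ and using \eqref{est:p1}, we get
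\[
\|\phi\|_{L^2}^2\leq\frac C\lambda\iint_{\mathcal L}|z|+C\lambda\,,\qquad\mbox{ hence }\qquad\iint_{\mathcal L}z^2\geq c\lambda\,.
\]
Finally, $\wB_x\leq0$ for $x\geq-1/3$, and $\wB_x\leq-c$ in $\mathcal L$. By \eqref{est:p1} and \eqref{est:p2},
\[
\iint kzz_x\geq-\frac12\iint\wB_xz^2-C\lambda^2\geq c\lambda-C\lambda^2\,.\qedhere
\]
\end{proof}

\subsection{Cells and clusters}

Fix an even $\varphi\in C_c^\infty(\,]-1,1[\,)$ with $\int\varphi=0$ and $\int\varphi^2=2$. For $0<w\leq1/10$, the \emph{cell} is
\[
f(x):=w^{-1/2}\varphi\Big(\frac{x+1}w\Big)+\lambda^2\phi(x)+w^{-1/2}\varphi\Big(\frac{x-1}w\Big)\,.
\]
The first and last terms are the charges. Each of them has kinetic energy $1$. Let $\ell\geq10$ and $0<\theta\leq1/(100\ell)$. For a word $\ba\in\{\pm1\}^n$, set $|\ba|=n$ and $x_\ba=\ell\sum_{i=1}^na_i\theta^{i-1}$. The \emph{cluster} is
\begin{equation}\label{eq:V}
V(x):=\sum_{|\ba|\geq0}f\big(\theta^{-|\ba|}(x-x_\ba)\big)\,.
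\end{equation}
The terms have disjoint supports, contained in $[-2\ell,2\ell]$. Thus $V$ is bounded, and it is smooth outside a Cantor set of measure zero. It has zero mean, and its energy is
\[
M=\frac{M_0}{1-2\theta}\in[2,3]\,,\qquad\qquad M_0:=2+\tfrac12\lambda^4\|\phi\|_{L^2}^2\,.
\]
The words beginning with $\ba$ form a copy of $V$ centred at $x_\ba$, at scale $\theta^{|\ba|}$, which we call the cluster $\ba$. In particular, $V$ consists of one cell and two \emph{subclusters} centred at $\pm\ell$.

Fix $0\leq\varrho\in C_c^\infty(\,]0,1[\,)$ with $\int\varrho=1$ and $\int x\varrho=1/2$. Let $0<k_*\leq1$. A \emph{truncated datum of depth $N$} is a pair $(v,k)$, where $v$ is the sum \eqref{eq:V} restricted to $|\ba|<N$ and
\begin{equation}\label{eq:seed}
k=k_*+M\sum_{|\ba|=N}\varrho\big(\varsigma_\ba\,\theta^{-N}(x-x_\ba)\big)\,,\qquad\qquad\varsigma_\ba\in\{\pm1\}\,.
\end{equation}
Apart from the background $k_*$, each cluster $\ba$ with $|\ba|\leq N$ keeps the energy $\theta^{|\ba|}M$ and zero momentum.

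Set $R=8\ell$, and fix $c_1>0$ with $C_*(9c_1)^{1/3}\leq1/2$. We define the times $T_*,T_0,T_1$ by
\[
\zeta_{\theta M}(T_*)=\ell-1\,,\qquad T_1=\theta^2T_0\,,\qquad T_0=T_1+T_*+c_1R^3\,.
\]
Notice that $T_0\leq C\ell^3/\theta$. Let $\sigma\in\,]0,1/4]$ be one more parameter.

\begin{defi}\label{d:sign}
A solution \emph{carries the sign} $\varsigma\in\{\pm1\}$ on the cluster if
\begin{itemize}
\item[(S1)] $\int_{||x|-R|<3/2}E(t)\leq c_0/T_0$ at all times $t\leq T_0$ at which it is defined;
\item[(S2)] $\frac12\int_{-R}^Rv^2(T_0)\leq R^{-3/2}$;
\item[(S3)] $2\sigma\leq\varsigma M^{-1}\int_{-R}^Rx\,E(T_0)\leq1$.
\end{itemize}
It carries $\varsigma$ on the cluster $\ba$ if $(v,k)(\theta^{2|\ba|}t,\,x_\ba+\theta^{|\ba|}x)$ satisfies these conditions.

A solution is \emph{admissible} if it is defined on $[s,T_0+1]$ for some $s\in[0,T_1]$, coincides at time $s$ with a truncated datum of depth $N\geq1$ for $|x|\leq\ell/(2\theta)$, and satisfies $\int_{-r}^rE(s)\leq10\,r$ for all $r\geq1$.
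\end{defi}

\begin{prop}\label{p:gate}
One can choose $\lambda,\sigma,\ell,\theta,w,k_*$ and $\beta>0$, depending only on $\alpha$ and with $6k_*\leq c_0/T_0$, so that the following holds. If an admissible solution with $b\leq1+\beta$ carries the same sign on both subclusters, then it carries the opposite sign on the cluster.
\end{prop}

The next two subsections contain the proof. We choose $\lambda$ small, and $\sigma$ a small multiple of $\lambda^5$, as required in Subsection \ref{ss:second}. Then we fix $\ell$ large, and finally we let $\theta\to0$. Constants in $O(\cdot)$ may depend on $\lambda$ and $\ell$.

\subsection{The race between the two subclusters}\label{ss:race}

Fix a small $\theta$, and suppose that no choice of $w,k_*,\beta$ works. Take $w_j\to0$ and $\beta_j\to0$. Take $k_{*,j}\to0$ smaller than the numbers $\delta$ given by Lemma \ref{l:inert} for
\[
\tau=T_0+1\,,\qquad\Lambda=2\ell+\|f_j'\|_{L^\infty}\,,\qquad\eta=1/j\,,\qquad h=1,\tfrac12,\dots,\tfrac1j\,.
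\]
For each $j$ there is a counterexample $(v_j,k_j)$. By reflection, we may assume that it carries the sign $+1$ on both subclusters. We extend it as a constant in time before its starting time. This does not affect the estimates used on $[0,T_1]$.

\paragraph{Isolation of the cluster.}
Set $m(r)=\sup_t\int_{-r}^rG_j$. The integral of $G_j$ over a period is non-increasing, so $m(r)\leq40r$ when $r$ exceeds the period. By \eqref{est:loc} and Lemma \ref{l:sup},
\[
m(r)\leq40r+C\big(\Theta^{1/3}+\Theta\big)m(2r)\,,\qquad\qquad\Theta=m(2r)(T_0+1)/r^3\,.
\]
By downward induction, $m(r)\leq80r$ as long as $r^2\geq C(T_0+1)$. For small $\theta$, this includes $r=\ell/(2\theta)$. In particular, $(v_j,k_j)$ is a limit flow. Lemma \ref{l:speed}(a) applies on the two intervals $\ell/(4\theta)<|x|<\ell/(2\theta)$, since the ratio $m\tau/h^3$ is $O(\theta)$ there. So the flow is isolated in $I=\{|x|<3\ell/(8\theta)\}$ on $[0,T_0+1]$.

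The choice of $k_{*,j}$ gives the following rule.
\begin{itemize}
\item[(I)] Let $J$ be an interval between the subclusters, whose endpoints have neighbourhoods which are empty on $[0,t]$. Then $J$ is \emph{inert} on $[0,t]$, that is, $\int_J(k_j+|v_j-f_j|^2)\to0$ uniformly in time.
\end{itemize}
By (S1) and Lemma \ref{l:speed}(a), each subcluster is isolated on $[0,T_1]$, in the interval of radius $\theta R$ around its centre. The region between these two intervals is inert by (I). The remaining part of $I$ is empty by Lemma \ref{l:speed}(b).

\paragraph{Arrival times.}
In its own variables, each subcluster satisfies the hypotheses of Proposition \ref{p:spot} at time $T_0$, by (S2) and the conservation laws. As long as it remains isolated, its centre $X$ moves by at most $CR^{-1/2}\leq\sigma$. By (S3), it stays in $[\sigma,2]$.

Set
\[
\kappa:=\frac{2(\ell-1)^2}{3\alpha M}\,,\qquad\eta:=\theta^{\gamma/2}\,,\qquad\rho:=\frac{\theta\eta}{10\kappa}\,,
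\]
and consider the intervals $\Gamma_\pm=\pm\,]1+\rho,1+2\rho[\,$. We use the following continuity argument. As long as $\Gamma_\pm$ are empty, the subclusters are isolated and the cell is inert. Suppose that, at the last such time, the bound of Proposition \ref{p:spot}(c) keeps the subclusters out of $[-1-3\rho,1+3\rho]$. Then the intervals $\pm\,]1,1+3\rho[$ are empty at that time. By Lemma \ref{l:speed}(a), their middle thirds $\Gamma_\pm$ remain empty a little longer. So $\Gamma_\pm$ are empty for as long as that bound keeps the subclusters away.

This applies first up to the time $t'=T_1+T_*/2$. Let $X_-,X_+\in[\sigma,2]$ be the centres of the left and right subclusters at time $t'$, in their own variables. In those variables, $q=O(\theta)$ from then on. So, for $t\geq t'$ and while it is isolated, each subcluster is trapped between two profiles
\begin{equation}\label{eq:trap}
B_{\theta M}\big(t-T_1,\;x\mp\ell-\theta X_\pm+O(\theta^{1+\gamma})\big)\,,
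\end{equation}
and its kinetic energy is $O(\theta^{3+2\gamma})$. Notice that $\zeta_{\theta M}'(T_*)=\theta/\kappa$. For $t=T_1+T_*+O(1)$, the inner edges of these profiles are therefore located at
\begin{equation}\label{eq:edges}
\pm\Big(1+\frac\theta\kappa\,(a_\pm-t)\Big)+O(\theta^{1+\gamma})\,,\qquad\qquad a_\pm:=T_1+T_*\pm\kappa X_\pm\,.
\end{equation}
The error is $o(\rho)$ as $\theta\to0$. We take $\ell$ so large that
\begin{equation}\label{est:delay}
a_+-a_-\geq2\kappa\sigma\geq t_e+2\,.
\end{equation}

By \eqref{eq:edges} and the continuity argument, the cell is inert up to time $a_--\eta$. Until then, the energy in $I$ is supported in $[-2\ell,2\ell]$. Moreover, $T_0-a_-\in[c_1R^3,2c_1R^3]$ for large $\ell$. By Lemma \ref{l:speed}(c) and the choice of $c_1$, the energy in $I$ remains in $[-6\ell,6\ell]$ up to time $T_0+1$. Hence (S1) holds for large $j$, and it is (S2) or (S3) which fails.

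\paragraph{The left charge fires.}
Let $\underline U$ solve \eqref{eq:pme}, starting from the measure $\sk(t')$ of the left subcluster. By (P2), $F_{\underline U}$ stays above the primitive of the lower profile in \eqref{eq:trap}, up to an error $O(\theta^{3+2\gamma})$. For $t\in[a_-+\eta/2,a_-+\eta]$, that profile extends beyond $-1+4\rho$. Its mass to the right of $-1+\rho$ is then at least a constant times $\theta\rho^2$, which is of order $\theta^{3+\gamma}$. So $F_{\underline U(t)}(-1+\rho)>0$. By (P4), $\underline U$ is positive near $x=-1$ at those times.

Let $y^-$ be the linear solution which starts from the left charge at time $a_--\eta$. By \eqref{est:below} and Lemma \ref{l:fire},
\begin{equation}\label{est:fired}
\|y_j^-(a_-+\eta)\|_{L^2}\longrightarrow0\,.
\end{equation}

\paragraph{The right charge waits.}
Take a continuous function $0\leq\chi_1\leq1$, equal to $1$ on $[0.6,0.9]$ and supported in $]0.55,0.95[\,$. Set $m_0=c_0(0.3)^3/(t_e+2)$. Let $t^\sharp$ be the first time in $[a_--\eta,\,a_-+t_e+1]$ at which $\int\chi_1\dd\sE=m_0$. If there is none, set $t^\sharp=a_-+t_e+1$. By Lemma \ref{l:speed}(a), the interval $]0.7,0.8[$ is empty up to time $t^\sharp$. We repeat the continuity argument with this interval in place of $\Gamma_-$. Since $t^\sharp\leq a_+-1$ by \eqref{est:delay}, we find that
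\begin{equation}\label{eq:wait}
[0.75,\,1+\rho]\ \mbox{ is inert on }[0,t^\sharp]\,.
\end{equation}

\subsection{End of the argument}\label{ss:second}

Suppose that Proposition \ref{p:gate} fails along a sequence $\theta\to0$. For each $\theta$, choose $j$ so large that $w_j,\beta_j\leq\theta$, that (S1) holds, and that the following limit statements hold with an error at most $\theta$: the conservation of energy, the inertness of the cell up to $a_--\eta$, the confinement to $[-6\ell,6\ell]$, relations \eqref{est:fired} and \eqref{eq:wait}, and the convergence of $\int\chi_1E_j(t^\sharp)$. Take $a_--\eta$ as the origin of time.

We obtain a new limit flow, isolated in $]-R,R[\,$. As the subclusters have energy $O(\theta)$, it satisfies $\sk(0)=0$ and $v(0)=f+o(1)$ in $L^2$. Thus it has zero momentum, and
\[
\sE(0)=\delta_{-1}+\tfrac12\lambda^4\phi^2+\delta_1\,.
\]
By Lemma \ref{l:speed}(c), on $[0,t_f]$ it is isolated in an interval $]-R_0,R_0[\,$, where $R_0$ depends only on $\alpha$. In particular, the constants $c$ and $C$ below do not depend on $\ell$ or $\lambda$. On that interval we have
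\[
v=y^-+\lambda^2z+y^++o(1)\,,
\]
where the linear solutions $y^\pm$ and $z$ start from the two charges and from $\phi$.

By \eqref{est:fired}, $y^-(t)\to0$ in $L^2$ for every $t>0$. By \eqref{est:lin} and \eqref{est:iso}, the kinetic energy in $\{x<-1/2\}$ is then at most $Ct^{1/3}$. Since $\sE$ is weakly continuous, the restriction of $\sk(t)$ to $\{x<-1/2\}$ tends to $\delta_{-1}$ as $t\to0$. So \eqref{est:below} and (P3) give
\begin{equation}\label{est:B}
k\geq B_1(t,x+1)-o(1)\qquad\mbox{ locally uniformly for }t>0\,.
\end{equation}

Let $\tau^\sharp$ be the limit of the shifted times $t^\sharp$. If $\tau^\sharp\leq t_e$, then $\int\chi_1\dd\sE(\tau^\sharp)=m_0$. However, at that time one unit of energy lies in $\{x\leq1/2\}$ by \eqref{est:B}, and another one lies at $x=1$ by \eqref{eq:wait}. Only $\frac12\lambda^4\|\phi\|_{L^2}^2$ is left, which is less than $m_0$ for small $\lambda$. Hence $\tau^\sharp>t_e$. So the right charge keeps its kinetic energy on $[0,t_e]$, and $\sk(t)$ has mass at most $1+C\lambda^4$ there.

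Lemma \ref{l:probe} now applies. Moreover, \eqref{est:B} and Lemma \ref{l:fire} show that $y^+(t_f)\to0$ in $L^2$. Consequently,
\begin{equation}\label{est:Kf}
\K(t_f)\leq C\lambda^6\,.
\end{equation}

Next, we compute the centre of energy. Since $X(0)=0$, the equation for $E$ gives
\[
M_0\,X(t_f)=-\lim\int_0^{t_f}\!\!\int k\,v\,v_x\,.
\]
Set $y=y^-+y^+$. By Lemma \ref{l:fire}, $\iint ky^2\to0$, so $\iint kyv_x\to0$. To treat $\iint kzy_x$, we integrate by parts, with a cut-off varying in the empty end zones. This leaves $\iint kz_xy$, which tends to $0$, and
\[
\Big|\iint k_x\,z\,y\Big|\leq C\,\|k^{-1/4}k_x\|_{L^2_{t,x}}\Big(\iint ky^2\Big)^{1/4}\Big(\iint y^2\Big)^{1/4}\longrightarrow0\,.
\]
Therefore $M_0X(t_f)=-\lambda^4\lim\iint kzz_x$. By \eqref{est:iso}, the contribution of any time interval starting at $t\leq t_f$ to $\iint kzz_x$ is at most $C\|z(t)\|_{L^2}^2$ in absolute value. We use this for $t=0$ and $t=t_e$. Together with Lemma \ref{l:probe}, it gives
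\[
-C\lambda^4\leq X(t_f)\leq-c\lambda^5+C\lambda^6\,.
\]

We finally apply Proposition \ref{p:spot} from time $t_f$ on, with the radius $R_0$. By \eqref{est:Kf}, the centre moves afterwards by at most $C\lambda^6$. For $\lambda$ small and $\sigma$ a small multiple of $\lambda^5$, we thus have
\[
-\tfrac12\leq X(t)\leq-3\sigma\,,\qquad\qquad\K(t)\leq Ct^{-2/3}\qquad\mbox{ for }t\geq t_f\,.
\]
After the shift, the time $T_0$ is at least $c_1R^3$, and $CR^{-2}<R^{-3/2}$ for large $\ell$. Since $M\to M_0$, conditions (S2) and (S3) hold with $\varsigma=-1$ for small $\theta$. This is a contradiction, and Proposition \ref{p:gate} is proved.\qed

\section{Proof of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:red}]
Fix the constants of Proposition \ref{p:gate}. By the second scaling in \eqref{eq:scal}, we may assume that $k_0=k_*$. By the first, we may assume that the period is as large as we wish, in particular larger than $\ell/\theta$, that $S>T_0+1$, and that $b\leq\min\{1+\beta,3/2\}$ on $[0,T_0+1]$. Let $v_0$ be the periodic extension of $V$. It has the properties listed in the statement.

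\emph{Approximate solutions.} For $m\geq1$, let $\mathcal C_m$ be the cluster associated with the word $(1,\dots,1,-1)$ of length $m$. These clusters are pairwise disjoint. Take any sequence $(\varsigma_m)_{m\geq1}$ of signs. For $N\geq1$, consider the periodic truncated datum of depth $N$ in which
\[
\varsigma_\ba=(-1)^{N-m}\varsigma_m\quad\mbox{ if the cluster }\ba\mbox{ lies in }\mathcal C_m\,,\qquad\qquad\varsigma_{(1,\dots,1)}=1\,.
\]
Let $(v^N,k^N)$ be the solution given by Lemma \ref{l:smooth}, starting from this datum at time $s_N=\theta^{2N}T_0$, with the coefficient $b(t-s_N)$.

This solution carries the sign $\varsigma_\ba$ on each cluster with $|\ba|=N$. Indeed, Definition \ref{d:sign} then involves only the starting time, and the conditions are read off from \eqref{eq:seed}.

Let us check that it is admissible in the variables of any cluster $\ba$ with $|\ba|<N$. The starting time is at most $T_1$. The cluster $i$ generations above $\ba$ has energy $M\theta^{-i}$. All the other cells and clusters lie at distance at least $\ell\theta^{-i-1}/2$ from the origin. Adding the periodic copies and the background, we obtain $\int_{-r}^rE\leq10r$ for $r\geq1$.

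We can thus apply Proposition \ref{p:gate} repeatedly, from the smallest scale upwards. It follows that $(v^N,k^N)$ carries the sign $\varsigma_m$ on $\mathcal C_m$, for every $m\leq N$.

\emph{Passage to the limit.} The data are uniformly bounded. They differ from $(v_0,k_*)$ on a set of measure $O((2\theta)^N)$ in each period, so they converge in $L^2$. By Lemma \ref{l:smooth}, a subsequence of $(v^N,k^N)$ converges, with all its derivatives, locally uniformly on $]0,S[\,\times\R$. The limit $(v,k)$ solves \eqref{eq:red} and satisfies the pointwise bounds of the statement. It is also the limit of $(v^N,k^N)(\cdot+s_N)$, which are smooth solutions of \eqref{eq:red} with the coefficient $b$ itself.

The uniform bound on $\iint k^N(v_x^N)^2$ shows that $v(t)\rightharpoonup v_0$ as $t\to0$. Since $\|v(t)\|_{L^2}\leq\|v_0\|_{L^2}$, the convergence is strong. Integrating the equation of $k^N$ and passing to the limit, we get
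\[
\int\big(k(t)-k_*\big)\leq C\big(\|v_0\|_{L^2}^2-\|v(t)\|_{L^2}^2\big)\longrightarrow0\qquad\mbox{ as }t\to0\,.
\]
As $k$ is bounded and $k\geq k_*$, we infer that $k(t)\to k_*$ in $L^2$. Testing the two equations against $v$ and $k$ gives the $L^2_t(H^1)$ bounds.

Finally, (S3) passes to the limit. So $\varsigma_m$ is the sign of the first moment of $E$ around the centre of $\mathcal C_m$, taken over a fixed interval at time $\theta^{2m}T_0$. Different sequences $(\varsigma_m)_{m\geq1}$ therefore give different solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:red} with $\alpha=2\alpha_3/\nu$, $b=1/g$ and $S=\lim_{t\to+\infty}\tau(t)$, and define $(u,\omega,k)$ by \eqref{eq:ansatz}. The map $t\mapsto\tau$ is a diffeomorphism from $[0,+\infty[$ onto $[0,S[\,$, and $g$ is smooth and positive. So we obtain a continuum of global solutions to \eqref{eq:kolm}, which satisfy 1), 3), 4) and the regularity claimed in 2). The identities \eqref{eq:energy} hold between any two positive times, by smoothness. They extend to the initial time by strong continuity. The last assertion follows from the bounds on the size and on the support of $v_0$.
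\end{proof}

\end{document}
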